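# Rounding the dual of property A: large-girth certificates and a gap in unbounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell and Nagórko showed that failure of property A is certified by weighted isoperimetric inequalities. They asked how far these are from unweighted Cheeger inequalities. We show that, in maximum degree $\Delta$, a certificate of value greater than $\delta$ can be replaced by an unweighted subgraph: a subdivided cubic graph with no cycle of small diameter, whose paths have length $O(\delta^{-2}(\log\frac1\delta+\log\log\Delta))$. Both the exponent $2$ and the term $\log\log\Delta$ are necessary. This gives a converse to Willett's large-girth theorem and a nearly quadratic form of Elek's theorem. We also show that Elek's theorem fails without a degree bound: there is a uniformly locally amenable, locally finite graph that does not coarsely embed into Hilbert space.

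## 1. Introduction

Graphs are simple and locally finite unless stated otherwise. A vertex set of $G$ is **$S$-small** if it lies in a ball $B(x,S)$ of $G$. We write $\partial T$ for the edge boundary of $T$. Put
$$\varepsilon_S(G)=\inf_\xi\ \sup_{xy\in E(G)}\|\xi_x-\xi_y\|_1\in[0,2],$$
where each $\xi_x$ is a probability measure on $B(x,S)$. The graph has **property A** if $\varepsilon_S(G)\to0$.

### Known results

The main theorem of Bell and Nagórko [BN] says that, for finite $G=(V,E)$,
$$\varepsilon_S(G)=\max\{\eta(V):\ \kappa\ge0,\ \kappa(E)\le1,\ \eta(T)\le\kappa(\partial T)\text{ for all $S$-small }T\}.\tag{1}$$
Here $\eta$ and $\kappa$ are real weights on vertices and edges. If $G$ is vertex- and edge-transitive, the weights can be taken constant, and (1) becomes a normalized Cheeger constant. They ask how large the gap between the two quantities is in general, and whether it yields new graphs without property A.

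A single isolated vertex makes the Cheeger constant zero, so the comparison must allow subgraphs. Define
$$h_S(G)=\sup_H\ \frac{|V(H)|}{|E(H)|}\ \min\left\{\frac{|\partial_HT|}{|T|}:\ \emptyset\ne T\subseteq V(H),\ T\text{ is $S$-small in }G\right\},$$
where $H$ ranges over finite subgraphs with at least one edge. Always $h_S\le\varepsilon_S$.

Brodzki, Niblo, Špakula, Willett and Wright [BNSWW] introduced a related notion. A space is **uniformly locally amenable** (ULA) if for all $R,\theta>0$ there is $S$ such that every finite nonempty set $F$ has a subset $U$ of diameter at most $S$ with
$$|\{x\in F\setminus U:d(x,U)\le R\}|<\theta|U|.$$

The strongest earlier results that I know are the following.

* Elek [El], building on [BNSWW], Sako [Sa] and Romero–Wrochna–Živný [RWZ], proved that ULA is equivalent to property A in bounded degree. Equivalently, $h_S\to0$ if and only if $\varepsilon_S\to0$. The statement is qualitative. The underlying argument of [RWZ] sorts weights into geometric layers and loses a factor exponential in the reciprocal of the variation.
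* Gartland, Vergara and Zheng [GVZ] strengthened this. A connected bounded-degree graph without property A contains small-scale expanders with subquadratic isoperimetry.
* Willett [Wi] proved that bounded-degree graphs of minimum degree at least three and growing girth fail property A. In the converse direction, Kun [Ku] found large-girth graphs inside bounded *powers* of regular expanders. Benjamini, Fraczyk and Kun [BFK] found actual subgraphs, even spanning expanders, when the spectral gap is very large.

### New results

A **$(k,S)$-web** in $G$ is a subgraph obtained from a finite cubic graph by replacing each edge with a path of length at most $k$, such that every cycle of the subgraph has diameter greater than $S$ in the metric of $G$.

**Theorem A.** There is an absolute constant $C$ with the following property. Let $\Delta\ge3$, $0<\delta\le1$, and
$$k=\left\lceil C\delta^{-2}\left(\log\tfrac1\delta+\log\log\Delta\right)\right\rceil .$$
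If $G$ has maximum degree at most $\Delta$ and $\varepsilon_{S+k}(G)>\delta$, then $G$ contains a $(k,S)$-web.

The graph may be infinite, no symmetry is assumed, and $k$ does not depend on $S$.

**Corollary 1.** There is an absolute constant $c>0$ such that, if $G$ has maximum degree at most $\Delta$, where $\Delta\ge3$, and $\varepsilon_{3S}(G)>0$, then
$$\frac{c\,\varepsilon_{3S}(G)^2}{\log(2/\varepsilon_{3S}(G))+\log\log\Delta}\ \le\ h_S(G)\ \le\ \varepsilon_S(G).$$

**Corollary 2.** A bounded-degree graph fails property A if and only if, for some $k$, it contains subdivisions of finite cubic graphs of arbitrarily large girth in which every edge is replaced by a path of length at most $k$.

Without a degree bound, the gap is as large as possible.

**Theorem B.** There is a connected locally finite graph $X$ such that:

1. $h_S(X)\to0$, and $X$ is ULA;
2. $\varepsilon_S(X)=2$ for every $S$;
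3. $X$ does not coarsely embed into Hilbert space.

Finally, Theorem A is sharp in each parameter, up to the factor $\log\frac1\delta$.

**Theorem C.** There is $c>0$ such that, in each case below, there are a finite graph $G$ of maximum degree at most $\Delta$ and integers $S\ge k$, with $\varepsilon_{S+k}(G)>\delta$ and with no $(k,S)$-web in $G$.

1. $\delta$ is arbitrarily small, $\log\log\Delta=O(\log\frac1\delta)$, and $k\ge c\delta^{-2}$.
2. $\delta=\frac12$, $\Delta$ is arbitrarily large, and $k\ge c\log\log\Delta$.

I do not determine whether the exponent $2$ is also necessary in Corollary 1.

## 2. Duality and the corollaries

The first lemma is the weak duality of [BN]. It implies $h_S\le\varepsilon_S$.

**Lemma 2.1.** Let $\eta$ and $\kappa\ge0$ be finitely supported, with $\eta(T)\le\kappa(\partial T)$ for every $S$-small $T$. Then $\eta(V)\le\varepsilon_S(G)\kappa(E)$.

*Proof.* Given $\xi$, apply the hypothesis to $\{x:\xi_x(z)>t\}\subseteq B(z,S)$. Integrate over $t>0$ and sum over $z$. This gives $\eta(V)\le\sum_{xy}\kappa(xy)\|\xi_x-\xi_y\|_1$. ∎

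The next lemma uses the standard greedy and minimax arguments, as in [El]. Given $\kappa$, write $\mu(x)=\sum_{e\ni x}\kappa(e)$.

**Lemma 2.2.** If $\varepsilon_R(G)>\delta$, there is a nonzero, finitely supported $\kappa\ge0$ with $\kappa(\partial T)\ge\frac\delta4\mu(T)$ for every $R$-small $T$.

*Proof.* Suppose not, and take any finitely supported $\kappa\ge0$. While weight remains, choose an $R$-small set $T$ that violates the inequality for the current weights and consists of vertices with $\mu>0$. Set the weight of every edge meeting $T$ to zero. This removes weight at least $\mu(T)/2$.

The chosen sets are disjoint. Map each to the centre of an $R$-ball containing it, and fix all other vertices. The resulting map $f$ satisfies $d(x,f(x))\le R$. The edges with $f(x)\ne f(y)$ have original weight at most $\frac\delta2\kappa(E)$.

By minimax, for each finite edge set there is a random such $f$ with $\Pr(f(x)\ne f(y))\le\delta/2$ on each of its edges. The laws of the $f(x)$ have variation at most $\delta$ on these edges. Compactness gives $\varepsilon_R(G)\le\delta$, a contradiction. ∎

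**Lemma 2.3.** If $G$ contains a $(k,2S)$-web $H$, then $h_S(G)\ge1/(3k)$.

*Proof.* An $S$-small set induces a forest in $H$. A component containing $b$ branch vertices has $b+2$ boundary edges and at most $b+(2b+1)(k-1)\le(2b+1)k$ vertices. Hence $|\partial_HT|\ge|T|/(2k)$. Also $|V(H)|/|E(H)|\ge2/3$. ∎

*Proof of Corollary 1.* Take $\delta=\varepsilon_{3S}(G)/2$ and the corresponding $k$. If $k\le S$, Theorem A gives a $(k,2S)$-web, so $h_S\ge1/(3k)$. If $k>S$, take for $H$ a geodesic with $2S+1$ edges, which exists because $\varepsilon_{3S}>0$. It gives $h_S\ge1/(2S+1)\ge1/(3k)$. ∎

*Proof of Corollary 2.* If property A fails, Theorem A gives $(k,S)$-webs for one $k$ and all $S$. Their underlying cubic graphs have girth greater than $S/k$. Conversely, a subdivision whose girth exceeds the size of every $2S$-ball is a $(k,2S)$-web. Hence $\varepsilon_S\ge1/(3k)$ for all $S$. ∎

## 3. Proof of Theorem A

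Sampling from a high power of a random walk to avoid cycles is an idea used in [GL, Ku], and random walks are used to build minors in [KN]. We add two ingredients. First, we find a weight level whose vertices are joined by many walks that visit no higher level. Second, we thin the endpoints so that the sampled walks meet only near a common end.

Put $R=S+k$. Choose a multiple $n$ of $6$ with $k/4\le n\le k/3$, and set
$$t=\Delta n(n+1),\qquad \Lambda=\tfrac n2\log_2t+2,\qquad N=\lceil4(n+1)^2\Lambda\rceil,$$
$$\rho=1-\delta^2/64,\qquad \tau=\rho^{n/3}.$$
With $u=\log\frac1\delta+\log\log\Delta\ge\log\log3>0$, we have $\log N=O(\log C+u)$ and $\log(1/\tau)\ge Cu/768$. Taking $C$ large, we may therefore assume that $N$ exceeds any given absolute constant and that
$$\tau\le N^{-20}.$$

### Step 1. A local spectral bound

Take $\kappa$ from Lemma 2.2, normalized so that $\mu$ is a probability measure. On the support of $\mu$, consider the lazy reversible chain
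$$P(x,y)=\tfrac12\mathbf 1_{x=y}+\frac{\kappa(xy)}{2\mu(x)}.$$
Let $f$ be supported in an $R$-ball. Applying Lemma 2.2 to the level sets of $f^2$, and then Cauchy–Schwarz, gives
$$\tfrac\delta4\|f\|_\mu^2\le\sum_{xy}\kappa(xy)|f(x)^2-f(y)^2|\le2\|f\|_\mu\langle f,(I-P)f\rangle_\mu^{1/2}.$$
Since $P$ is positive semidefinite, its compression to any $R$-ball has norm at most $\rho$. A walk of length $i$ from $B(a,s)$ stays in $B(a,s+i)$. So, whenever $s+i\le R$,
$$\left\|\left(\sqrt{\mu(x)/\mu(y)}\,P^i(x,y)\right)_{x,y\in B(a,s)}\right\|\le\rho^i.\tag{2}$$
In particular, $P^i(a,a)\le\rho^i$ for $i\le2n$.

### Step 2. Choosing a level

The *level* of $x$ is $\lfloor\log_2\mu(x)\rfloor$. Let $X_0,\dots,X_n$ be the stationary chain, and let $h=n/2$.

Some index maximizes $\mu(X_i)$, and it has at least $h$ steps on one side. By stationarity and reversibility,
$$\Pr\big(\mu(X_0)\ge\mu(X_i)\text{ for all }i\le h\big)\ge\frac1{n+1}.$$
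Reversibility also gives
$$\mathbb E\frac{\mu(X_0)}{\mu(X_1)}=\sum_x\mu(x)\sum_yP(y,x)\le\Delta.$$
Let $\mathcal A$ be the event that $\mu(X_0)\ge\mu(X_i)$ for all $i\le h$, and $\mu(X_i)\le t\mu(X_{i+1})$ for all $i<h$. By Markov's inequality,
$$\Pr(\mathcal A)\ge\frac1{n+1}-\frac{h\Delta}t=\frac1{2(n+1)}.$$

Put $g_j(z)=\Pr(\mathcal A\text{ holds and }X_0\text{ has level }j\mid X_h=z)$. For each $z$, at most $\Lambda$ of these numbers are nonzero.

Let $\Omega_j$ be the set of trajectories $w=(w_0,\dots,w_n)$ of the chain whose ends have level $j$ and whose vertices all have level at most $j$. Given $X_h$, the two halves of the walk, read from $X_h$, are independent and identically distributed. Hence
$$\sum_j\Pr(\Omega_j)\ge\mathbb E\sum_jg_j(X_h)^2\ge\frac{\Pr(\mathcal A)^2}\Lambda\ge\frac1N.$$
So some nonempty level set $A$, of level $j$, satisfies $\Pr(\Omega_j)\ge\mu(A)/N$.

Rescale $\mu$ by $2^{-j}$, and give each trajectory the reversal-invariant weight
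$$\nu(w)=\mu(w_0)\prod_{i<n}P(w_i,w_{i+1}).$$
Now $1\le\mu<2$ on $A$, we have $\mu<2$ along every walk in $\Omega_j$, and $\nu(\Omega_j)\ge|A|/N$.

Call the first and last $n/3$ steps of a walk its two *tails*. By (2), the walks in $\Omega_j$ whose tails meet have total weight at most $2(n+1)^2\tau|A|$. Discard them. The remaining set $\Omega$ satisfies
$$\nu(\Omega)\ge|A|/(2N).$$
Also by (2), for each $a\in A$ the matrix
$$K_a=\big(\mu(x)P^n(x,y)\big)_{x,y\in A\cap B(a,S+n)}$$
has norm at most $2\tau$. In particular, $\nu(w)\le2\tau$ for $w\in\Omega$.

### Step 3. Sampling

Let $p=N^{-4}$ and $q=N^2$. Independently mark each $a\in A$ with probability $p$, and each $w\in\Omega$ with probability $q\nu(w)/p\le1$. A walk is *selected* if it and both its ends are marked.

The selected walks are the edges of a loopless multigraph $M$ on the marked vertices. We have
$$\mathbb E|V(M)|=N^{-4}|A|,\qquad Y:=\mathbb E|E(M)|=pq\,\nu(\Omega)\ge\tfrac12N^{-3}|A|.$$
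Two distinct walks $w,w'$ are both selected with probability at most $q^2\nu(w)\nu(w')$. If they have no common end, the probability is $p^2q^2\nu(w)\nu(w')$. We count four kinds of defect.

**(a) Pairs of selected walks that meet but have no common end.** The walks visiting a vertex $x$ at a given time have total weight at most $\mu(x)$. So the expected number of these pairs is at most
$$2(n+1)^2p^2q^2\nu(\Omega)\le Y/(2N).$$

**(b) Pairs of distinct selected walks with a common end $a$ which, read from $a$, satisfy $w_i=w'_{i'}$ for some $i,i'$ with $\max(i,i')>n/3$.** For fixed $a,i,i'$, reversibility gives
$$\mu(a)^2\sum_{x:\mu(x)<2}P^i(a,x)P^{i'}(a,x)\le2\mu(a)P^{i+i'}(a,a)\le4\tau.$$
Allowing for both orientations of each walk, the expected number of these pairs is at most $16(n+1)^2q^2\tau|A|\le4N^{-15}|A|$. This case includes all parallel edges of $M$.

**(c) Cycles of $M$ of length at least three whose vertex set has $G$-diameter at most $S+n$.** Their expected number is at most
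$$\sum_{a\in A}\sum_{r\ge3}(2q)^rK_a^r(a,a)\le|A|\sum_{r\ge3}(4q\tau)^r\le\tau|A|.$$

**(d) Edges at vertices of degree greater than $N^9$.** We have
$$\mathbb E\sum_a\deg_M(a)(\deg_M(a)-1)\le q^2\sum_{a\in A}(2\mu(a))^2\le16N^4|A|.$$
So the expected number of these edges is at most $16N^{-5}|A|$.

Delete one edge for each defect. The expected number of remaining edges is at least $Y/2\ge\frac N4\mathbb E|V(M)|$. Some outcome therefore leaves a nonempty simple graph with no defects, average degree at least $N/3$, and maximum degree at most $N^9$.

Pyber, Rödl and Szemerédi [PRS] proved that, for an absolute constant $C'$, every graph of maximum degree at most $D$ (where $D\ge2$) and average degree at least $C'\log D$ has a cubic subgraph. Since $N$ is large, we obtain a cubic subgraph $M_3$ with no defects.

### Step 4. Realizing the subdivision

For $a\in V(M_3)$, let $C_a$ be the union of the three tails at $a$. Since there are no defects of type (a) or (b), two different walks of $M_3$ can share a vertex only if they have a common end and all their visits to that vertex occur in their tails at that end. The two tails of a single walk are disjoint. Consequently:

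* the connected subgraphs $C_a$ are pairwise disjoint;
* a walk with ends $a,b$ meets no $C_c$ with $c\notin\{a,b\}$;
* different walks are disjoint outside $\bigcup_aC_a$.

From the walk joining $a$ and $b$, extract a path from $C_a$ to $C_b$ whose interior avoids both. In each $C_a$, take a breadth-first spanning tree rooted at $a$; it has depth at most $n/3$. Join the three points where the extracted paths attach to their median $m_a$ in this tree.

The result is a subdivision of $M_3$ with branch vertices $m_a$. Its paths have length at most $n+4n/3\le k$. By (c), every cycle of $M_3$ contains vertices $a,b$ with $d_G(a,b)>S+n$. Then $d_G(m_a,m_b)>S$. So the subdivision is a $(k,S)$-web. ∎

## 4. Collapsed towers

The following construction is used for Theorems B and C(2).

Let $\Gamma$ be a connected $d$-regular graph with vertex set $\{1,\dots,L\}$, and let
$$\Gamma=Q_0\leftarrow Q_1\leftarrow\dots\leftarrow Q_L$$
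be finite coverings. In this construction, the *level* of a vertex is its image in $\Gamma$.

The **collapsed tower** $G$ has as its level-$j$ vertices the level-$j$ vertices of $Q_j$. Let $\phi:V(Q_L)\to V(G)$ send each level-$j$ vertex to its image in $Q_j$. The edges of $G$ are the $\phi$-images of the edges of $Q_L$.

The subgraph $G_{\ge j}$ induced by the levels at least $j$ projects homomorphically to $Q_j$. In particular, all of $G$ projects to $Q_1$ and to $\Gamma$.

**Lemma 4.1.** If $\Gamma$ has girth greater than $2S+1$, then $\varepsilon_S(G)\ge2-4/d$.

*Proof.* Given measures $\xi$ on $G$, push each $\xi_{\phi(x)}$ forward to $\Gamma$, and average over the vertices $x\in Q_L$ of a fixed level. The lifts of an edge form a perfect matching between two fibres, so this does not increase the maximum variation. Hence $\varepsilon_S(G)\ge\varepsilon_S(\Gamma)$.

Every $S$-small set $T$ in $\Gamma$ induces a forest, so $|\partial T|\ge(d-2)|T|$. Apply Lemma 2.1. ∎

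**Lemma 4.2.** Let $J$ be a connected subgraph of $G_{\ge j}$ whose projection to $Q_j$ is a tree of diameter at most $D$. Then $V(J)$ is $D$-small in $G$.

*Proof.* Let $y\in J$ have the least level, say $i\ge j$. Coverings are trivial over trees, so the projection $J_i$ of $J$ to $Q_i$ is also a tree of diameter at most $D$.

For $x\in J$, take the path in $J_i$ from the image of $x$ to $y$. Lift it to $Q_L$, starting in $\phi^{-1}(x)$, and apply $\phi$. This gives a walk in $G$ from $x$ to $y$ of length at most $D$. ∎

We also use the standard **random $r$-cut** of a forest. Root each component, choose $b$ uniformly modulo $r$, and delete the edges between depths $i-1$ and $i$ whenever $i\equiv b$. The remaining components have diameter at most $2r$. Each edge is deleted with probability $1/r$. A subtree of radius at most $R$ loses an edge with probability at most $2R/r$.

## 5. Proof of Theorem B

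In a rapidly growing tower, a given finite set divides the levels into low levels of negligible total size, high levels where it projects to a forest, and one intermediate level. The difficulty is to pass between the low and high levels. We arrange that this transition takes place inside a thick forest of the base graph.

### 5.1 Sweeping a graph through forests

An **$m$-sweep** of a finite graph is a sequence of moves of the following kind. Initially every vertex has height $0$. A move either raises one vertex by $1$, or *retires* one edge whose ends both have height $m$. At the end, all heights equal $m$ and all edges are retired.

An edge is *active* if it is not retired and has an end of positive height. We require that, at all times:

* **(S1)** adjacent heights differ by at most $1$;
* **(S2)** the active edges form a forest.

**Lemma 5.1.** For every $m\ge0$, every finite graph without isolated vertices has a finite cover with an $m$-sweep.

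We use iterated $\mathbb Z/2$-homology covers, which were used for a different purpose in [AGS].

*Proof.* For $m=0$, retire the edges in any order.

Suppose $(V,E)$ has an $m$-sweep. List its edges $e_1,\dots,e_n$ in order of retirement. Let $\sigma_i$ be the sequence of raises between the retirements of $e_i$ and $e_{i+1}$, with $\sigma_0$ the initial sequence. Let $F_i$ consist of $e_i$ and the edges active just before its retirement. This is a forest: if $m\ge1$ then $e_i$ is itself active, and if $m=0$ then $F_i=\{e_i\}$.

Form the cover with vertex set $V\times\{0,1\}^n$ in which crossing a lift of $e_i$ flips coordinate $i$. For a binary word $w$, let $V_w$ be the set of vertices whose second component begins with $w$. Define a procedure $\mathrm{Run}(w)$ as follows.

* If $|w|=i<n$, perform the raises of $\sigma_i$ in order, applying each to all its lifts in $V_w$, one at a time. Then call $\mathrm{Run}(w0)$ and $\mathrm{Run}(w1)$.
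* If $|w|=n$, raise each vertex of $V_w$ from $m$ to $m+1$.

Start with the empty word, and retire each edge as soon as both its ends have height $m+1$. We check that this is an $(m+1)$-sweep.

The ends of a lift of $e_i$ follow the old sweep until both have height $m$. Afterwards their heights lie in $\{m,m+1\}$. This proves (S1).

For (S2), consider a move made by $\mathrm{Run}(w)$ itself, where $|w|=i$. The vertices outside $V_w$ are partitioned into the sets
$$W_j=V_{w_1\dots w_{j-1}(1-w_j)},\qquad 1\le j\le i.$$
Each $W_j$ is in one of two states. It is *finished* if all its heights are $m+1$ and its internal edges are retired. Otherwise it is *waiting*, with the heights that the old sweep had at the retirement of $e_j$.

Suppose there is an active cycle $C$. Every stretch of $C$ projects to a non-backtracking walk, and such a walk in a forest cannot repeat an edge.

If $C\subseteq V_w$, it uses only lifts of $e_{i+1},\dots,e_n$. Then $i<n$, and $C$ projects into the old active forest just after the raise being copied. This is impossible.

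Otherwise, let $j$ be least such that $C$ meets $W_j$. Then $C\subseteq V_{w_1\dots w_{j-1}}$, so $C$ can enter or leave $W_j$ only along lifts of $e_j$.

* If $W_j$ is finished, each of its vertices lies on at most one edge of $C$, which is impossible.
* If $W_j$ is waiting, every edge of $C$ meeting $W_j$ projects into $F_j$. Either $C\subseteq W_j$, or a stretch of $C$ enters and then leaves $W_j$, using $e_j$ twice in projection. Both are impossible in the forest $F_j$. ∎

### 5.2 The finite pieces

We need two facts about a uniformly random $N$-fold cover of a fixed connected $d$-regular graph, as $N\to\infty$.

* With probability tending to $1$, all new adjacency eigenvalues are at most $2\sqrt{d-1}+1$ [Bo]. The *new* eigenvalues are those on functions summing to zero on each fibre.
* The numbers of cycles of each bounded length converge jointly to independent Poisson variables [GJR]. Hence any fixed lower bound on the girth holds with probability bounded away from zero.

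For $d\ge20$ there are therefore connected covers of arbitrarily large girth with all new eigenvalues at most $d/2$.

Fix $m\ge1$. Put $d=m+20$ and $b=d^{m+1}$, so that $b$ bounds the size of an $m$-ball in any $d$-regular graph. Apply Lemma 5.1 to a $d$-regular graph of large girth and take a component. This gives a connected $d$-regular graph $\Gamma$ of girth greater than $2m+1$ with a $2m$-sweep. Number its vertices $1,\dots,L$ in the order in which they reach height $m$.

Choose coverings $Q_j\to Q_{j-1}$ of degree at least two, with new eigenvalues at most $d/2$, such that
$$\operatorname{girth}(Q_j)>mb\,|E(Q_{j-1})|.\tag{3}$$
Let $G_m$ be the collapsed tower. Say that a partition *splits* a set if the set meets more than one part.

**Lemma 5.2.** Let $F\subseteq V(G_m)$ and $1\le r\le m$. There is a set $Z$ such that $G_m[Z]$ has at most $|F|/m$ vertices and at most $|F|/m$ edges. There is also a random partition of $V(G_m)$ into $2r$-small sets such that
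$$\Pr(B(x,R)\text{ is split})\le4R/r\qquad\text{for all }x\in F\setminus Z,\ R\in\mathbb N.$$

*Proof.* Let $j\in\{1,\dots,L\}$ be least with $\operatorname{girth}(Q_j)>b|F|$, and put $j=L+1$ if there is none. Let $Z$ consist of the levels at most $j-2$.

If $Z\ne\emptyset$, minimality of $j$ and (3) give $|E(Q_{j-2})|<|F|/m$. The graph $G_m[Z]$ is an image of a subgraph of $Q_{j-2}$, so both bounds on $Z$ follow.

Let $p$ be the height function just after vertex $j-1$ reaches height $m$, with $p\equiv0$ if $j=1$. Pull it back to $G_m$. Then $p<m$ exactly on the levels at least $j$, and $p\le m$ outside $Z$.

We use two forests.

* Let $\Phi_1$ be the subgraph of $Q_j$ induced by the $m$-neighbourhood of the projection of $F\cap\{p<m\}$. It has at most $b|F|$ vertices, so it is a forest. For $j=L+1$, take it to be empty.
* Let $\Phi_2$ be the subgraph of $\Gamma$ induced by $\{0<p<2m\}$. It is a forest by (S2).

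Take random $r$-cuts of both forests, and choose $a$ uniformly in $\{1,\dots,m\}$. Keep an edge of $G_m$ in either of the following cases:

* both ends lie in $\{p<a\}$, and it projects to a surviving edge of $\Phi_1$;
* both ends lie in $\{a\le p<2m\}$, and it projects to a surviving edge of $\Phi_2$.

Partition $V(G_m)$ into the components of the kept edges. These are $2r$-small by Lemma 4.2.

Let $x\in F\setminus Z$. We may assume $R<m$. By (S1), $p<2m$ on $B(x,R)$, and this ball meets both $\{p<a\}$ and $\{p\ge a\}$ with probability at most $2R/m$. Otherwise it projects to a subtree of radius at most $R$ in the corresponding forest. That subtree loses an edge with probability at most $2R/r$. ∎

### 5.3 The graph $X$

Choose $o_m\in V(G_m)$. Let $X$ be the disjoint union of the $G_m$, together with the edges of the ray $o_1o_2\dots$. It is connected and locally finite, and each $G_m$ is isometrically embedded.

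**Proof of part 1.** Fix $r$ and a finite nonempty set $F$. For $m\ge r$, apply Lemma 5.2 to $F\cap V(G_m)$. For $m<r$, use the one-part partition of $G_m$ and no exceptional set. Let $Z$ be the union of the exceptional sets, with the ray vertices removed. Then $X[Z]$ has at most $|F|/r$ vertices and at most $|F|/r$ edges.

Let $u$ denote distance to the ray, and choose $c$ uniformly in $\{1,\dots,r\}$. On $\{u\ge c\}$, use the partitions just chosen. Take a random $r$-cut of the ray, and partition $\{u<c\}$ according to the segment containing the nearest ray vertex.

All parts are $S_r$-small, where $S_r$ depends only on $r$. The choice of $c$, the cut of the ray, and Lemma 5.2 contribute splitting probabilities at most $2R/r$, $2R/r$ and $4R/r$. The last contribution does not arise for balls centred on the ray. Thus
$$\Pr(B(x,R)\text{ is split})\le8R/r\qquad(x\in F\setminus Z).\tag{4}$$

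To bound $h_{S_r}$, it suffices to consider finite subgraphs $H$ without isolated vertices. Apply (4) with $F=V(H)$ and $R=1$. Since $|F|\le2|E(H)|$, some outcome cuts at most $10|E(H)|/r$ edges of $H$. Averaging over the parts gives $h_{S_r}(X)\le20/r$. As $h_S$ is non-increasing, $h_S(X)\to0$.

For ULA, take $r$ large and put $\beta=(8R+1)/r$. By (4), in some outcome the set $F'\subseteq F$ of points with unsplit $R$-balls has size at least $(1-\beta)|F|$. For a part $T$, put $U=T\cap F'$. Every point of $F\setminus U$ within distance $R$ of $U$ lies in $T\cap(F\setminus F')$. Hence some nonempty $U$ has at most $\frac\beta{1-\beta}|U|$ such points. Since $\beta\to0$ as $r\to\infty$, this proves ULA.

**Proof of part 2.** Collapsing the rest of $X$ to $o_m$ is a $1$-Lipschitz retraction onto $G_m$. Pushing measures forward and using Lemma 4.1 gives
$$\varepsilon_S(X)\ge\varepsilon_S(G_m)\ge2-\frac4{m+20}\qquad(m\ge S).$$

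**Proof of part 3.** Suppose $f$ is a coarse embedding into Hilbert space. Rescale it so that adjacent vertices have images at distance at most $1$.

In the tower defining $G_m$, put $g=f\circ\phi$, and let $\bar g$ be its average over the fibres of $Q_L\to\Gamma$. The new eigenvalues of this covering are those of the successive coverings, so they are at most $d/2$. Hence
$$\frac d2\sum_x\|g(x)-\bar g(x)\|^2\le\sum_{xy\in E(Q_L)}\|g(x)-g(y)\|^2\le\frac d2|V(Q_L)|.$$
Two independent uniform points $x,x'$ of a uniformly chosen fibre therefore satisfy $\mathbb E\|g(x)-g(x')\|^2\le2$.

With probability at least $1/2$, their images in $Q_1$ are distinct, and are then at distance at least $\operatorname{girth}(\Gamma)>2m$. Since $G_m$ projects to $Q_1$, there are two vertices of $G_m$ at distance greater than $2m$ whose $f$-images are at distance at most $2$. This holds for every $m$, a contradiction. ∎

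## 6. Proof of Theorem C

In both parts we use that any set containing at least two thirds of the edges of a cubic graph contains a cycle.

### 6.1 The exponent 2

This example is in the spirit of the Lipschitz non-extension examples of [JL]. We use three known facts.

* If $a$ is uniform on the unit sphere of $\mathbb R^D$, with $D$ large, then $\Pr(|a_1|>s)\le2e^{-Ds^2/2}$. Also $\Pr(|a_1|<s/\sqrt D)\ge cs$ for $0<s\le1$.
* The empirical measure of $M$ independent samples in $\mathbb R^D$ is within $\alpha$ of the true measure on every half-space, except with probability at most $8(M+1)^{D+1}e^{-M\alpha^2/32}$ [VC].
* Every finite subset of $\mathbb R^D$ has a random partition into sets of diameter at most $K$ that separates $u,v$ with probability at most $C_0\sqrt D\,|u-v|/K$, where $C_0$ is absolute [CCGGP].

Let $t$ be a large integer, and put
$$D=t^8,\qquad M=t^{20},\qquad K=t\sqrt D,\qquad \ell=t^3,\qquad S=4\ell.$$
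Choose independent uniform unit vectors $v_1,\dots,v_M\in\mathbb R^D$. For $x\in\{0,1\}^M$, put
$$\pi(x)=\sum_ix_iv_i,\qquad b_i(x)=(1-2x_i)v_i.$$
Call $x$ *good* if the empirical measure of the $b_i(x)$ is within $t^{-2}$ of spherical measure on every half-space.

For fixed $x$, the $b_i(x)$ are independent and uniform. By the first two facts and Markov's inequality, we can fix the $v_i$ so that $|\langle v_i,v_j\rangle|\le t^{-2}$ for $i\ne j$, and at most a $t^{-2}$ fraction of the $x$ are not good.

Let $G$ be the cube graph on $\{0,1\}^M$, with a new path of length $\ell$ added between every two distinct cube vertices satisfying $|\pi(x)-\pi(y)|\le K$. Its maximum degree is at most $\Delta=M+2^M$, so $\log\log\Delta=O(\log t)$.

*Lower bound on the variation.* Let $T$ be $2S$-small and contain a cube vertex $x_0$. Every cube vertex $x\in T$ is within distance $16\ell$ of $x_0$. So $z=\pi(x)-\pi(x_0)$ satisfies $|z|\le16K+16\ell\le17K$.

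Orient each cube edge towards the end whose $\pi$-image is farther from $\pi(x_0)$, breaking ties arbitrarily. The $i$th edge at $x$ is outgoing if $\langle b_i(x),z\rangle>-1/2$. This condition has spherical measure at least $1/2+c_0/t$, for an absolute $c_0>0$.

Thus, at cube vertices of $T$, outdegree minus indegree is at least
$$\eta(x)=\begin{cases}c_0M/t&\text{if $x$ is good},\\-M&\text{otherwise.}\end{cases}$$
Set $\eta=0$ off the cube, and let $\kappa$ be the indicator of the cube edges. Summing over $T$ gives $\eta(T)\le\kappa(\partial T)$. Lemma 2.1 now gives $\varepsilon_{2S}(G)>c_0/t=:\delta$.

*Absence of webs.* Partition the cube by applying the third fact to its $\pi$-image. Cut each new path at a uniformly random edge, and assign its two pieces to the parts containing their ends. Every part has $G$-diameter at most $3\ell$.

A path of length at most $k\le t^2$ contains no whole new path, so its cube edges form a single subpath. The ends $x,y$ of that subpath satisfy
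$$|\pi(x)-\pi(y)|^2\le k+k^2t^{-2}\le2k.$$
So the ends of the whole path are separated with probability at most $C_0\sqrt{2k}/t+k/\ell$. This is less than $1/3$ for $k=\lfloor c_1t^2\rfloor$, with $c_1$ a small absolute constant.

If there were a $(k,S)$-web, some outcome would put all branch vertices of one of its cycles into one part. That cycle would have diameter at most $3\ell+k\le S$, a contradiction. This proves part 1.

### 6.2 The term $\log\log\Delta$

Let $g$ be large. By [ES], there is a connected cubic graph $\Gamma$ of girth at least $g$ with $L$ vertices, where $g\le L\le4^g$. Put $N=2^{L^4}$. Write $e(U)$ for the number of edges spanned by $U$.

**Lemma 6.1.** There is a tower of $N$-fold coverings over $\Gamma$ such that $e(U)\le(1+3/L)|U|$ whenever $1\le t\le L$, $U\subseteq V(Q_t)$ and $|U|\le N^{t-1/2}$.

*Proof.* First note that sparsity lifts. Suppose every $A\subseteq B$ satisfies $e(A)\le\alpha|A|$. If $U$ lies over $B$ in a cover, with $u(x)$ points over $x$, then
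$$e(U)\le\sum_{xy}\min(u(x),u(y))=\sum_{i\ge1}e(\{u\ge i\})\le\alpha|U|.\tag{5}$$

Choose each covering uniformly at random. Put $\gamma=2^{-L^2}$. Call $U\subseteq V(Q_t)$ *thin* if it has at most $\gamma N$ points in each fibre over $Q_{t-1}$. We claim that, with positive probability,
$$e(U)\le(1+1/L)|U|\quad\text{for every thin }U.\tag{6}$$

It suffices to treat connected $U$. A violating set of size $s$ has a spanning tree and at least $\lfloor s/L\rfloor+2$ further edges. Specify a root. Then, for each vertex in breadth-first order, specify which of its half-edges lead to children and which represent the further edges, using one half-edge for each. There are at most $LN^t64^s$ specifications.

Expose the tree first, which determines $U$, and then expose the further edges one at a time. If $U$ is thin, each has at least $N/2$ available endpoints, so it ends in $U$ with conditional probability at most $2\min(\gamma,s/N)$. Hence the probability of a violation with parameters $s,t$ is at most
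$$LN^t64^s\big(2\min(\gamma,s/N)\big)^{\lfloor s/L\rfloor+2}.$$
The sum over $t\le L$ and $s>L^5$ is at most $L^22^{L^5}\sum_{s>L^5}2^{-(L-7)s}=o(1)$. For $t=1$, the sum over $s\le L^5$ is at most $L^6N(2\cdot64^LL^5/N)^2=o(1)$. All sets of size at most $L^5$ are thin, so the remaining cases follow from (5) by projecting to $Q_1$. This proves (6).

Fix a tower satisfying (6), and put $n_t=(8^{-L^2}N)^t$. We show by induction that, for $U\subseteq V(Q_t)$,
$$|U|<n_t\quad\Longrightarrow\quad e(U)\le\left(1+\frac1L+\frac{2t}{L^2}\right)|U|.$$
For $t=0$, the set $U$ is empty.

For $t\ge1$, let $B\subseteq V(Q_{t-1})$ consist of the vertices with more than $\gamma N$ points of $U$ above them. Let $B_i$ be the $i$-neighbourhood of $B$. For $i<L^2$,
$$|B_i|\le4^{L^2}|U|/(\gamma N)<n_{t-1}.$$
The sets $\partial B_i$ are disjoint, so for some $i<L^2$ at most $2|U|/L^2$ edges of $U$ lie over $\partial B_i$. Bound the part of $U$ over $B_i$ by induction and (5). The rest of $U$ is thin, so (6) applies to it. This completes the induction.

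Finally, $n_t>N^{t-1/2}$ for $t\le L$, when $L$ is large. ∎

Let $G$ be the collapsed tower. Its degrees are at most $\Delta=3N^L$, so $\log\log\Delta=O(g)$. Put $r=\lfloor g/20\rfloor$ and $S=4r$. Lemma 4.1 gives $\varepsilon_{2S}(G)\ge2/3$.

Let $H$ be a $(k,S)$-web with $n$ vertices and $m\ge n$ edges. Let $t\ge1$ be least with $n\le N^{t-1/2}$, so that $t\le L+1$. We delete edges of $H$ in three rounds.

1. Delete all edges at vertices of level at most $t-2$. There are at most $6n/\sqrt N$ of them.

2. If $t\ge2$, choose $0\le i<r$ such that at most $m/r$ edges of $H$ lie over $\partial B_\Gamma(t-1,i)$, and delete these. The components lying over this ball are $2r$-small, by Lemma 4.2.

3. All other components that contain an edge lie in $G_{\ge t}$. If there are any, let $J$ be the projection of their union to $Q_t$, and weight each edge of $J$ by its number of preimages in that union.

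   By Lemma 6.1, a connected subgraph of $J$ with $v$ vertices, $e$ edges and at least one cycle satisfies $e\ge v\ge g$ and
   $$e-v+1\le3v/L+1\le4e/g.$$
   Build a spanning forest of $J$ greedily, in order of decreasing weight. Above every weight threshold it omits at most a $4/g$ fraction of the edges, so it omits at most a $4/g$ fraction of the total weight.

   Take an $r$-cut of this forest that removes at most a $1/r$ fraction of the weight. Delete the preimages of all omitted and cut edges. The resulting components are $2r$-small, by Lemma 4.2.

We have deleted $O(m/g)$ edges. Every remaining component has $G$-diameter at most $S$, so it is a tree, because $H$ is a web. On the other hand, making $H$ acyclic requires cutting more than a third of its subdivided edges, and hence deleting at least $m/(3k)$ edges.

Therefore $k\ge c_2g$ for an absolute $c_2>0$. Taking $k=\lfloor c_3g\rfloor\le S$ with $c_3<c_2$ sufficiently small proves part 2. ∎

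## References

[AGS] G. Arzhantseva, E. Guentner, J. Špakula, *Coarse non-amenability and coarse embeddings*, Geom. Funct. Anal. 22 (2012).

[BFK] I. Benjamini, M. Fraczyk, G. Kun, *Expander spanning subgraphs with large girth*, arXiv:2012.15502.

[BN] G. C. Bell, A. Nagórko, *Property A and duality in linear programming*, arXiv:2109.04891.

[BNSWW] J. Brodzki, G. Niblo, J. Špakula, R. Willett, N. Wright, *Uniform local amenability*, arXiv:1203.6169.

[Bo] C. Bordenave, *A new proof of Friedman's second eigenvalue theorem and its extension to random lifts*, Ann. Sci. Éc. Norm. Supér. 53 (2020).

[CCGGP] M. Charikar, C. Chekuri, A. Goel, S. Guha, S. Plotkin, *Approximating a finite metric by a small number of tree metrics*, FOCS 1998.

[El] G. Elek, *Uniform local amenability implies Property A*, arXiv:1912.00806.

[ES] P. Erdős, H. Sachs, *Reguläre Graphen gegebener Taillenweite mit minimaler Knotenzahl*, Wiss. Z. Univ. Halle 12 (1963).

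[GJR] C. Greenhill, S. Janson, A. Ruciński, *On the number of perfect matchings in random lifts*, Combin. Probab. Comput. 19 (2010).

[GL] D. Gaboriau, R. Lyons, *A measurable-group-theoretic solution to von Neumann's problem*, Invent. Math. 177 (2009).

[GVZ] C. Gartland, I. Vergara, T. Zheng, *$L_1$ actions and embeddings of Property A spaces*, arXiv:2606.17346.

[JL] W. Johnson, J. Lindenstrauss, *Extensions of Lipschitz mappings into a Hilbert space*, Contemp. Math. 26 (1984).

[KN] M. Krivelevich, R. Nenadov, *Complete minors in graphs without sparse cuts*, Int. Math. Res. Not. (2021).

[Ku] G. Kun, *Expanders have a spanning Lipschitz subgraph with large girth*, original version of arXiv:1303.4982.

[PRS] L. Pyber, V. Rödl, E. Szemerédi, *Dense graphs without 3-regular subgraphs*, J. Combin. Theory Ser. B 63 (1995).

[RWZ] M. Romero, M. Wrochna, S. Živný, *Treewidth-pliability and PTAS for Max-CSPs*, SODA 2021.

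[Sa] H. Sako, *Property A and the operator norm localization property for discrete metric spaces*, arXiv:1203.5496.

[VC] V. Vapnik, A. Chervonenkis, *On the uniform convergence of relative frequencies of events to their probabilities*, Theory Probab. Appl. 16 (1971).

[Wi] R. Willett, *Property A and graphs with large girth*, J. Topol. Anal. 3 (2011).
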